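\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\link}{link}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Q}[Thm]{Question}
\newtheorem{Notation}[Thm]{Notation}

\begin{document}

\title[The Fr\"oberg type theorem for higher secant complexes]{A short proof of the Fr\"oberg type theorem for higher secant complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Jung characterized property $N_{q+1,p}$ of higher secant complexes by forbidden induced subgraphs. We give a short proof of their theorem that treats all $p\geq 2$ at once. It combines the choice of a lexicographically minimal cycle with a Helly type property of induced paths, and it needs only Hochster's formula and the definition of simplicial homology.
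\end{abstract}

\keywords{Stanley-Reisner ideals, higher secant complexes, linear syzygies}
\subjclass[2020]{Primary:~13F55; Secondary:~13D02, 05E45}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta$ be a \emph{simplicial complex} on a finite set $V$, that is, a family of subsets of $V$, its \emph{faces}, which contains the singletons and is closed under passing to subsets. Graphs are finite and simple. The cliques of a graph $G$ form its \emph{clique complex} $\Delta(G)$. For a graph or a family of graphs $\mathcal F$, we call $G$ \emph{$\mathcal F$-free} if it has no induced subgraph isomorphic to $\mathcal F$ or to a member of $\mathcal F$, respectively.

\begin{Def}
For $q\geq 1$, the faces of the \emph{$q$-secant complex} $\sigma_q\Delta$ are the unions of $q$ faces of $\Delta$, not necessarily distinct.
\end{Def}

A bipartite graph with classes $L$ and $R$ is \emph{elementary} if $|L|=|R|$ and every nonempty proper subset of $L$ has more neighbors than elements (see \cite{LP} and \cite[Definition 4.1(1)]{CJ}). Even cycles are examples. Write $C_n$ for the cycle and $\overline{K_n}$ for the edgeless graph on $n$ vertices. Choe and Jung \cite{CJ} single out two families.
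\begin{enumerate}
\item A graph other than $\overline{K_{q+1}}$ belongs to $\mathcal F_{q,1}$ if $q$ cliques suffice to cover each proper subset of its vertices but do not suffice to cover all of them.
\item A graph belongs to $\mathcal F_{q,2}$ if it has the form $H\sqcup\overline{K_{q-j}}$, where $1\leq j\leq q$ and $H$ is an elementary bipartite graph with $2j+2$ vertices.
\end{enumerate}

\begin{Def}
A graph is \emph{$q$-secant chordal} if no induced subgraph of it lies in $\mathcal F_{q,1}$, lies in $\mathcal F_{q,2}$, or is a cycle of length at least $2q+3$.
\end{Def}

Fix any field $\Bbbk$ and put $S=\Bbbk[x_v:v\in V]$. The \emph{Stanley-Reisner ideal} $I(\Delta)$ is generated by the monomials $x_W=\prod_{v\in W}x_v$ of the nonfaces $W$, and $S(\Delta)=S/I(\Delta)$. With $\beta_{i,j}(\Delta)=\dim_\Bbbk\operatorname{Tor}_i^S(S(\Delta),\Bbbk)_{i+j}$, the ring $S(\Delta)$ has \emph{property $N_{q+1,p}$} if
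$$
\beta_{i,j}(\Delta)=0\quad\text{for all } i\leq p \text{ and } j\geq q+1.
$$
Our purpose is to give a simpler proof of the following theorem.

\begin{Thm}[Choe and Jung, {\cite[Theorem 1.3]{CJ}}]\label{thm:main}
Fix $q\geq 1$ and a simplicial complex $\Delta$ on $V$.
\begin{enumerate}
\item\label{Main1} Property $N_{q+1,1}$ holds for $S(\sigma_q\Delta)$ exactly when there is an $\mathcal F_{q,1}$-free graph $G$ on $V$ with $\sigma_q\Delta=\sigma_q\Delta(G)$.
\item\label{Main2} Given any such $G$, property $N_{q+1,2}$ holds exactly when $G$ is $\mathcal F_{q,2}$-free.
\item\label{Main3} Given any such $G$ and any $p\geq 3$, property $N_{q+1,p}$ holds exactly when $G$ is $\mathcal F_{q,2}$-free and $C_{2q+i}$-free for $i=3,\ldots,p$.
\end{enumerate}
Consequently, the $q$-secant chordal graphs are precisely the graphs $G$ for which $I(\sigma_q\Delta(G))$ has a $(q+1)$-linear resolution.
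\end{Thm}

For $q=1$ this is Fr\"oberg's theorem \cite{Fr} as refined by Eisenbud, Green, Hulek, and Popescu \cite[Theorem 2.1]{EGHP}. Part \eqref{Main1} goes back to Sturmfels and Sullivant \cite{SS}. Once it holds, the ideal in question is generated by the independent $(q+1)$-sets of $G$. Such ideals and their complexes were studied by Moradi \cite{Mo}, Kim and Lew \cite{KL}, and Carnero Bravo \cite{CB}, each of whom treats chordal graphs among other classes.

The proof in \cite{CJ} has three stages. The case $p=2$ is settled by analyzing relations among monomial generators. The case $p=3$ is reduced to it by a theorem on the homotopy type of edge contractions and a classification of the graphs whose contractions are all bipartite. Larger $p$ is reached by induction. The converse is read off from the Betti tables of the forbidden graphs, whose computation draws on Fr\"oberg's theorem, simplicial vertices, and the Herzog-K\"uhl formula.

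Our proof uses none of these tools and has no induction on $p$. It rests on one statement about graphs, Proposition~\ref{prop:Helly}. Suppose that the forbidden subgraphs are absent, that $W$ is a face of $\sigma_q\Delta(G)$, and that $P$ is an induced path with at most $p$ vertices. If every vertex of $P$ extends some independent $q$-subset of $W$, then a single such subset works for all of them. On the other hand, a nonlinear syzygy yields a face and a path for which this fails. They are read off from the leading face of a lexicographically minimal cycle. The auxiliary lemmas are versions of known arguments, and we credit each where it occurs. Our contribution is Proposition~\ref{prop:Helly} and the deduction of the theorem from it.

Section~\ref{Sec:Prelim} recalls Hochster's formula and proves the lemma on leading faces. Section~\ref{Sec:special} deals with the forbidden graphs and proves the Helly type property. Theorem~\ref{thm:main} is deduced in Section~\ref{Sec:Main}, and Section~\ref{Sec:Problems} raises a question.

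\section{Preliminaries}\label{Sec:Prelim}

\begin{Notation}
Let $G$ be a graph on $V$.
\begin{enumerate}
\item $W+u$ and $W-u$ stand for $W\cup\{u\}$ and $W\setminus\{u\}$. Paths and cycles are identified with their vertex sets when convenient.
\item $G[U]$ and $\Delta[U]$ are the subgraph and the subcomplex induced on $U$.
\item $\alpha(W)$ is the largest size of an independent subset of $W$, and
$$
\Sigma_q(G)=\{W\subseteq V:\alpha(W)\leq q\}.
$$
The minimal nonfaces of this complex are the independent $(q+1)$-sets.
\item A set $A$ \emph{avoids} a set $X$ if no edge of $G$ joins $A$ to $X$.
\item Homology is reduced and has coefficients in $\Bbbk$.
\end{enumerate}
\end{Notation}

\subsection{Graded Betti numbers}
The following is the only result that we quote.

\begin{Thm}[Hochster's formula, {\cite[Corollary 5.12]{MS}}]\label{thm:Hochster}
For a simplicial complex $\Delta$ on $V$ and $i+j>0$,
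$$
\beta_{i,j}(\Delta)=\sum_{U\subseteq V,\ |U|=i+j}\dim_\Bbbk\widetilde H_{j-1}(\Delta[U]).
$$
\end{Thm}

In particular, property $N_{q+1,p}$ passes to induced subcomplexes.

\subsection{Lexicographically minimal cycles}
The next lemma is a standard observation in discrete Morse theory; see \cite{BR} for a general discussion. We do not require every element of the ordered set to be a vertex of $\Gamma$, since the lemma will be applied to a link.

\begin{Lem}\label{lem:leading}
Let $\Gamma$ be a simplicial complex whose vertices lie in a finite linearly ordered set, and suppose that $\widetilde H_d(\Gamma)\neq0$ for some $d\geq 0$. Then $\Gamma$ has a $d$-dimensional face $F$, with least element $v$, such that
$$
F+u\notin\Gamma\ \text{ for every } u<v,\qquad F-v+w\in\Gamma\ \text{ for some } w<v.
$$
\end{Lem}

\begin{proof}
Write the $d$-faces as increasing words and order them lexicographically. Call the greatest face in a nonzero chain its \emph{leading face}. Among the $d$-cycles that are not boundaries, choose $z$ whose leading face $F$ is least.

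If $u<v$ and $F+u\in\Gamma$, then $F$ also leads $\partial(F+u)$, because all other faces in this boundary contain $u$. Subtracting a multiple of $\partial(F+u)$ from $z$ then lowers the leading face, which is impossible. Next, since $\partial z=0$, the set $F-v$ lies in a second face $F-v+w$ of $z$. This face precedes $F$, so $w<v$.
\end{proof}

\section{Special families of graphs}\label{Sec:special}

We begin with $\mathcal F_{q,1}$, whose role is a matter of unwinding definitions (cf.\ \cite[Theorem 3.2]{SS}).

\begin{Lem}\label{lem:F1}
We have $\sigma_q\Delta(G)\subseteq\Sigma_q(G)$, with equality if and only if $G$ is $\mathcal F_{q,1}$-free.
\end{Lem}

\begin{proof}
The inclusion holds because a clique meets an independent set at most once. Equality means that every minimal nonface of $\sigma_q\Delta(G)$ is an independent $(q+1)$-set. The other minimal nonfaces are, by definition, the sets $W$ with $G[W]\in\mathcal F_{q,1}$.
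\end{proof}

The remaining forbidden graphs carry nonlinear syzygies. We need only one Betti number for each (cf.\ \cite[Proposition 4.15]{CJ}). The cycle $z$ below also appears in the proof of \cite[Theorem 3.2]{WL}, where it is attributed to Ghosh and Selvaraja.

\begin{Lem}\label{lem:nonlinear}
\begin{enumerate}
\item If $G=H\sqcup\overline{K_{q-j}}\in\mathcal F_{q,2}$, then $\beta_{2,q+j}(\Sigma_q(G))\neq0$.
\item If $i\geq3$, then $\beta_{i,2q}(\sigma_q\Delta(C_{2q+i}))\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $L,R$ be the classes of $H$, and let $Z$ consist of the other $q-j$ vertices. A nonempty set $L'\subsetneq L$ has at most $j-|L'|$ non-neighbors in $R$, and hence $L$ has none. So $L\cup Z$ and $R\cup Z$ are the only independent $(q+1)$-sets. Thus $I(\Sigma_q(G))=(x_Lx_Z,x_Rx_Z)$, and the minimal relation between these two monomials has degree $q+j+2$.

(2) Regard integral chains as elements of the exterior algebra on $e_t$, $t\in\mathbb Z/(2q+i)$, on which $\partial$ is a graded derivation. The chain $c=\sum_te_t\wedge e_{t+1}$ is a cycle, hence so is $z=c^q/q!$. Now $z$ is the sum of the products of $q$ pairwise disjoint edges. It is therefore an integral chain of $\sigma_q\Delta(C_{2q+i})$, and it contains $e_1\wedge\cdots\wedge e_{2q}$ with coefficient $1$. No face has more than $2q$ vertices, so $z$ gives a nonzero class in $\widetilde H_{2q-1}$ over $\Bbbk$. Apply Theorem~\ref{thm:Hochster}.
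\end{proof}

Excluding $\mathcal F_{q,2}$ gives an exchange property. Kami\'nski, Medvedev, and Milani\v c \cite[Lemma 8]{KMM} obtained the same conclusion in the absence of induced even cycles. The proof below is the usual choice of a minimal set in Hall's condition.

\begin{Lem}\label{lem:exchange}
Let $A\neq B$ be independent $(q+1)$-sets of an $\mathcal F_{q,2}$-free graph $G$. Then some vertex of $B\setminus A$ has at most one neighbor in $A$.
\end{Lem}

\begin{proof}
For $Y\subseteq B\setminus A$ let $N(Y)$ be its set of neighbors in $A$. As $N(B\setminus A)\subseteq A\setminus B$, there is a minimal nonempty $Y\subseteq B\setminus A$ with $|N(Y)|\leq|Y|$. Suppose that $|Y|=j+1\geq2$. Every nonempty proper subset of $Y$ has more neighbors than elements, which forces $|N(Y)|=j+1$. So $G[Y\cup N(Y)]$ is elementary bipartite, and the other $q-j$ vertices of $A$ are isolated in $G[A\cup Y]$. This gives $G[A\cup Y]\in\mathcal F_{q,2}$, a contradiction. Hence $|Y|=1$.
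\end{proof}

We come to the Helly type property. The model for its failure is the cycle $C_{2q+k}$, with $P$ an arc of $k$ vertices and $W$ the complementary arc. There the pair $(P,W)$ can be rotated around the cycle. We show that any minimal failure can be rotated in the same way.

\begin{Prop}\label{prop:Helly}
Let $p\geq2$, and let $G$ be $\mathcal F_{q,1}$-free, $\mathcal F_{q,2}$-free, and $C_{2q+i}$-free for $3\leq i\leq p$. Suppose that $\alpha(W)\leq q$, and that $P$ is an induced path with at most $p$ vertices such that $\alpha(W+u)>q$ for every $u\in P$. Then some independent $q$-subset of $W$ avoids $P$.
\end{Prop}

\begin{proof}
By hypothesis $P$ is disjoint from $W$, and the conclusion holds for each single vertex of $P$. Suppose that it fails for $P$, and pass to a shortest subpath for which it fails. We obtain an induced path $P=u_1\cdots u_k$, with $2\leq k\leq p$, and a set $W$ disjoint from it such that
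\begin{enumerate}[(a)]
\item $\alpha(W)\leq q$;
\item no independent $q$-subset of $W$ avoids $P$;
\item some independent $q$-subsets $A,B\subseteq W$ avoid $P-u_k$ and $P-u_1$, respectively.
\end{enumerate}
Keeping $k$ fixed, call any such pair $(P,W)$ \emph{bad}, and take a bad pair with $|W|$ minimum. Then $W=A\cup B$, so
\begin{equation}\label{eq:interior}
W \text{ avoids the interior vertices of } P.
\end{equation}

\emph{Step 1: $k\geq3$, and $u_k$ has exactly one neighbor $a$ in $W$, which lies in $A\setminus B$.}
Lemma~\ref{lem:exchange}, applied to $A+u_1$ and $B+u_k$, gives a vertex $y\in(B\setminus A)+u_k$ with at most one neighbor in $A+u_1$. It does have a neighbor $a\in A$, by (a) if $y\in B\setminus A$ and by (b) if $y=u_k$. So $y$ is adjacent neither to $u_1$ nor to any other vertex of $A$. Also $a\notin B$, as $B+u_k$ is independent. If $y\in B\setminus A$, then $(P,W-a)$ is bad, with $A-a+y$ in place of $A$, contrary to minimality. Hence $y=u_k$, and the claim follows because $B$ avoids $u_k$.

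\emph{Step 2: the rotated pair $P'=u_2\cdots u_ka$, $W'=W-a+u_1$ is also bad.}
The path $P'$ is induced because $A$ avoids $P-u_k$. By \eqref{eq:interior} and Step 1, the set $W-a$ avoids $P-u_1$. We check the three conditions for $(P',W')$.
\begin{enumerate}[(a)]
\item An independent $(q+1)$-subset of $W'$ would contain $u_1$. Its other $q$ vertices would lie in $W$ and avoid $P$, which is impossible.
\item An independent $q$-subset of $W'$ avoiding $P'$ would not contain $u_1$, a neighbor of $u_2$. Adding $a$ to it would give $\alpha(W)>q$.
\item The independent $q$-subsets $B$ and $A-a+u_1$ of $W'$ avoid $P'-a$ and $P'-u_2$, respectively.
\end{enumerate}

\emph{Step 3: a forbidden subgraph.}
Since $|W'|=|W|$ and $P'\cup W'=P\cup W$, the rotation can be repeated indefinitely. This extends $P$ to a sequence $u_1,u_2,u_3,\ldots$ in which any $k$ consecutive terms form the path of a minimum bad pair with union $P\cup W$. As $k\geq3$, each $u_t$ with $t\geq2$ is interior to such a path. By \eqref{eq:interior} it has exactly two neighbors in $P\cup W$, namely $u_{t-1}$ and $u_{t+1}$. So the sequence runs around a cycle $C$ that is a connected component of $G[P\cup W]$.

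The path $C\setminus P$ lies in $A\cup B$. It starts at $a\in A\setminus B$ and ends at a neighbor of $u_1$, which lies in $B\setminus A$. It therefore alternates between these two sets and has $m$ vertices in each, for some $1\leq m\leq q$. The other $q-m$ vertices of $A$ avoid $C$. Thus $G$ contains an induced $C_n\sqcup\overline{K_{q-m}}$ with $n=2m+k\geq5$.

Since $n\leq2q+p$, the hypothesis on cycles gives $n\leq2q+2$. Write $n=2j+1$ or $n=2j+2$. Then $m<j\leq q$, so $G$ contains an induced $C_n\sqcup\overline{K_{q-j}}$. If $n$ is even, this graph lies in $\mathcal F_{q,2}$. If $n$ is odd, it has independence number $q$ but cannot be covered by $q$ cliques, contrary to Lemma~\ref{lem:F1}. Either way we have a contradiction.
\end{proof}

\section{Property $N_{q+1,p}$ of $q$-secant complexes}\label{Sec:Main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{Main1} Property $N_{q+1,1}$ says that all minimal nonfaces have at most $q+1$ vertices. By Lemma~\ref{lem:F1} it holds for $\sigma_q\Delta(G)$ whenever $G$ is $\mathcal F_{q,1}$-free. Conversely, let $G$ be the graph formed by the edges of $\Delta$, so that
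$$
\sigma_q\Delta\subseteq\sigma_q\Delta(G)\subseteq\Sigma_q(G).
$$
The outer complexes have the same faces with at most $q+1$ vertices, since a $(q+1)$-set containing an edge is a union of $q$ faces of $\Delta$. If $S(\sigma_q\Delta)$ has property $N_{q+1,1}$, then every minimal nonface of $\sigma_q\Delta$ is thus a nonface of $\Sigma_q(G)$. So the three complexes coincide, and $G$ is $\mathcal F_{q,1}$-free by Lemma~\ref{lem:F1}.

\eqref{Main2} and \eqref{Main3}. Let $p\geq2$ and let $G$ be $\mathcal F_{q,1}$-free, so that $\Sigma:=\sigma_q\Delta(G)=\Sigma_q(G)$. Both constructions commute with restriction to a subset of $V$. The necessity of the stated conditions therefore follows from Lemma~\ref{lem:nonlinear} and Theorem~\ref{thm:Hochster}.

For sufficiency, assume that $G$ satisfies the conditions but $N_{q+1,p}$ fails. By Theorem~\ref{thm:Hochster} there are $j\geq q+1$ and $U\subseteq V$ with
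$$
\widetilde H_{j-1}(\Sigma[U])\neq0\quad\text{and}\quad|U|\leq j+p.
$$
Take $U$ minimal for this $j$, and replace $G$ by $G[U]$, so that $U=V$. Since $\Sigma$ has a face with $j>q$ vertices, $G$ has an edge. Let $D$ be a connected component with at least two vertices. Order $V$ so that $D$ comes first and every initial segment of $D$ is connected. Let $\ell$ be the last vertex of $D$. The first term of the exact sequence
$$
\widetilde H_{j-1}(\Sigma[V-\ell])\longrightarrow\widetilde H_{j-1}(\Sigma)\longrightarrow\widetilde H_{j-2}(\link_\Sigma\ell)
$$
vanishes by minimality, so the last term does not.

Apply Lemma~\ref{lem:leading} to $\link_\Sigma\ell$ and the ordered set $V-\ell$. It gives a face $F$ with $j-1$ vertices and least element $v$. Put $W=F+\ell$ and $X=\{u\in V-\ell:u<v\}$. Then $\alpha(W)\leq q$, and
\begin{align}
\alpha(W+u)&>q\quad\text{for every } u\in X,\label{eq:all}\\
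\alpha(W-v+w)&\leq q\quad\text{for some } w\in X.\label{eq:some}
\end{align}
Moreover $|X|\leq|V|-|W|\leq p$.

We claim that $v\in D$. Otherwise $W\cap D=\{\ell\}$, and $X$ contains a neighbor $u$ of $\ell$. In an independent subset of $W+u$ we could then replace $u$ by $\ell$, so $\alpha(W+u)=\alpha(W)$, contrary to \eqref{eq:all}.

Hence $X$ and $X+v$ are initial segments of $D$, and both are connected. Let $P$ be a shortest path in $G[X]$ from $w$ to a neighbor of $v$. It is induced and has at most $p$ vertices. By \eqref{eq:all} and Proposition~\ref{prop:Helly}, some independent $q$-set $A\subseteq W$ avoids $P$. Then $v\notin A$, and $A+w$ is an independent $(q+1)$-subset of $W-v+w$. This contradicts \eqref{eq:some} and proves \eqref{Main2} and \eqref{Main3}.

Finally, $I(\sigma_q\Delta(G))$ has no generators of degree at most $q$. So it has a $(q+1)$-linear resolution if and only if $N_{q+1,p}$ holds for all $p$. The proof of \eqref{Main1}, applied to $\Delta=\Delta(G)$, shows that $N_{q+1,1}$ holds if and only if $G$ itself is $\mathcal F_{q,1}$-free. The last assertion now follows from \eqref{Main2} and \eqref{Main3}.
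\end{proof}

\section{Problems}\label{Sec:Problems}

The vertex order used above depends on the subset $U$, so it does not directly give an order of the generators of the ideal. For chordal $G$, the ideal $I(\Sigma_q(G))$ has linear quotients whenever it is nonzero \cite[Theorem 2.2]{Mo}. This suggests the following.

\begin{Q}
If $G$ is $q$-secant chordal and $I(\sigma_q\Delta(G))\neq0$, does this ideal have linear quotients?
\end{Q}

\end{document}
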